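\documentclass[a4paper,10pt]{report}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\sect}[2]{\bigskip\textbf{\S#1. #2.}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1}\ \ {\itshape #2}\par\medskip}
\newcommand{\pf}{\textbf{Proof}\ }
\newcommand{\eop}{$\diamondsuit$\par\medskip}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
\textbf{A short proof of the intersection bound for tight multigeodesics.}

[Claude. Autonomous unpublished manuscript]
\end{center}

Abstract: Shackleton bounded the intersection numbers along a tight multigeodesic in terms of the intersection number of its ends, and deduced that distance in the curve complex is computable. We prove a stronger bound by a single induction, in which an arc is compared with the perimeter of a polygon containing it. The tools are the bigon criterion and Euler's formula. Closed and punctured surfaces are treated together, and tightness is needed only at the multicurve being estimated.

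\sect{0}{Introduction} Throughout, $S=\Sigma-\Pi$ is the complement of a finite set of punctures in a closed connected orientable surface of genus $g$, with $3g+|\Pi|\geq 5$. A \textit{curve} is the free homotopy class of a simple loop in $S$ bounding neither a disc nor a once-punctured disc. The curve graph $\G$, the $1$-skeleton of Harvey's complex [Harv], has the curves as vertices, two being adjacent when they have disjoint representatives. It is connected, and we write $d$ for its path-metric.

Since $\G$ is locally infinite, one cannot find a shortest path by searching outwards from a vertex. Masur and Minsky [MaMi2] singled out the tight multigeodesics and proved that two curves are joined by a finite, non-zero number of them. Shackleton [Sha] made this effective by an explicit bound on intersection numbers, and so obtained an algorithm for $d$. His 2004 proof uses a monoid of chords and a family of measures on a train track, and gives a tower of exponentials.

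There are several other approaches. Leasure [Lea] had already computed distances on closed surfaces, by showing that some geodesic has a second vertex whose intersection number with the last is at most $(36g-10)^n$ times that of the ends, $n$ being the distance. Birman, Margalit and Menasco [BMM] reduced this factor to $n-2$ by surgery. These two results produce particular geodesics and do not constrain the tight ones. For tight multigeodesics, the journal version of [Sha] has a polynomial bound for the first step, to be iterated for later steps. Watanabe used subsurface projections and the bounded geodesic image theorem to obtain a linear bound for the first step [Wat1] and, adding the Choi--Rafi formula, a polynomial bound for all pairs of vertices [Wat2]. (For the contents of [Lea] and of the journal version of [Sha] we rely on the accounts in [BMM] and [Wat2]. Below, [Sha] means the 2004 version.)

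The argument closest to ours is Webb's [Web, \S4]; see also [BW, \S3.1], and [BMM], which records an intersection bound coming from it. Webb cuts $S$ along the first multicurve and regards the later ones as isotopy classes of arc systems. He shows that the graph of filling arc systems has bounded valence, recovers the second multicurve from the arcs of the third, and repeats the process at each vertex. We take from him the observation that a filling pair confines the arcs of a neighbouring multicurve to polygons with boundedly many sides.

Our simplification is to fix neither end, and to induct over all pairs of multicurves on the multigeodesic at once. Every side of every polygon is then covered by the same inductive hypothesis, and it suffices to count crossings in one fixed picture. We need no graph of arc systems, no isotopy classes of arcs and no iteration along the multigeodesic. The resulting estimate applies at any tight vertex. For this reason it also gives Watanabe's polynomial bound in two lines, and it computes distances without the existence theorem for tight multigeodesics. Our constant depends on the distance, so we do not recover the linear bound of [Wat1] or the uniform finiteness results of [Bow2] and [Web], and our algorithm makes no attempt at the polynomial running time of [BW].

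\sect{1}{Tight multigeodesics and the main results} A \textit{multicurve} is a non-empty set of curves admitting disjoint representatives. The geometric intersection number $\iota$ is extended to multicurves by summing over their curves. A \textit{multigeodesic} is a sequence of multicurves $(v_i)_0^n$ with $d(\gamma,\delta)=j-i$ whenever $\gamma\in v_i$, $\delta\in v_j$ and $i<j$. Following [Bow2] and [Sha], we call it \textit{tight at $v_j$}, where $0<j<n$, if every curve $\delta$ with $\iota(\delta,v_{j-1})=\iota(\delta,v_{j+1})=0$ also has $\iota(\delta,v_j)=0$. It is \textit{tight} if this holds for all such $j$. Multigeodesics tight in the sense of [MaMi2] are tight in this sense.

Put $K=12|\chi(S)|$. The next three statements are the main results of [Sha], numbered as there, with our value of $F$.

\result{Lemma 1}{Let $F(s)=sK^{s}$. Every multigeodesic $(v_i)_0^n$ which is tight at $v_1$ satisfies $\iota(v_1,v_n)\leq F(\iota(v_0,v_n))$.}

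\result{Theorem 2}{Given $\Sigma$, $\Pi$ and two curves $\alpha$ and $\beta$, an explicit algorithm lists all the tight multigeodesics from $\alpha$ to $\beta$.}

\result{Theorem 3}{Given the same data, an explicit algorithm computes $d(\alpha,\beta)$.}

All three will follow from one inequality.

\result{Proposition 4}{If a multigeodesic $(v_i)_0^n$ is tight at $v_j$, then for every multicurve $z$,
$$\iota(v_j,z)\leq K^{n-1}\max\{\iota(v_0,z),\iota(v_n,z)\}.$$}

\sect{2}{An outline of the proof and some standard facts} Draw all the $v_i$ on the surface, and measure an arc by the number of times it crosses $z$. An arc of $v_j$ running between consecutive crossings with $v_i$ misses $v_{j+1}$. So it lies in one of the polygons cut out by $v_i$ and $v_{j+1}$, and it is no longer than the perimeter of that polygon. Thus we can move the two indices one step further apart at the cost of a factor $K$, until we reach arcs of $v_0$ or $v_n$. Tightness enters only at the end: it says that $v_j$ is assembled from at most $K$ arcs of $v_{j-1}$ and $v_{j+1}$.

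A \textit{realisation} of a multicurve is a union of disjoint simple loops, one for each of its curves. Several realisations are in \textit{minimal position} if they are transverse, have no triple points, and any two of their loops meet as few times as their homotopy classes allow. A curve common to two of the multicurves then appears as two parallel loops. We use four standard facts.

\medskip

(A) Two transverse simple loops meet minimally if and only if they form no \textit{bigon}, that is, no embedded unpunctured disc bounded by one arc of each [FM, Proposition 1.7].

(B) To finitely many realisations in minimal position one can add a realisation of any further multicurve, keeping minimal position. (Push the new realisation across an innermost bigon that it forms with any of the old ones. Every other arc in that bigon joins its two sides, so the total number of crossings drops. Compare [FM, Lemma 3.3].)

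(C) Let $R$ be a compact orientable surface with finitely many punctures. A simple loop in $R$ which cuts off no disc, once-punctured disc or annulus has positive intersection number in $R$ with another simple loop. (If it does not separate, take a loop crossing it once. Otherwise join two essential arcs, one on each side.)

(D) Any two curves satisfy $d(\alpha,\beta)\leq\iota(\alpha,\beta)+1$ [Bow1, \S1].

\sect{3}{The regions of a crossing pair} The three lemmas of this section are familiar, and we prove them for completeness. Let $a$ and $b$ be realisations of two multicurves, in minimal position, such that each loop of $a$ crosses each loop of $b$. Then $\Gamma=a\cup b$ is a connected $4$-valent graph with vertex set $a\cap b$. Cutting $S$ along $\Gamma$ gives the \textit{regions} of $\Gamma$. A boundary component of a region is a \textit{circuit}. It is made of \textit{sides}, which are copies of edges of $\Gamma$ taken alternately from $a$ and $b$, and when pushed slightly into its region it becomes a simple loop in $S-\Gamma$. A \textit{polygon} is a region which is a disc with at most one puncture. A \textit{square} is an unpunctured polygon with four sides.

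As $\Gamma$ is connected and contains a loop representing a curve,
$$\mbox{a disc with at most one puncture whose boundary misses $\Gamma$ is disjoint from $\Gamma$.}\eqno(*)$$

\result{Lemma 5}{If a region is not a polygon, each of its circuits represents a curve.}

\pf If the pushed-in circuit bounds a disc with at most one puncture, then by $(*)$ the region consists of that disc and a collar. \eop

\result{Lemma 6}{The regions other than squares have at most $K$ sides in total. In particular, no region has more than $K$ sides.}

\pf Let $\sigma(R)$ be the number of sides of a region $R$. If $\Gamma$ has $V$ vertices, then it has $2V$ edges and $\sum\sigma(R)=4V$. Hence $\chi(S)=\sum\chi(R)-V$, that is,
$$|\chi(S)|=\sum_R\Big(\frac{\sigma(R)}{4}-\chi(R)\Big).$$
A square contributes zero. Any other unpunctured disc has $\sigma(R)\geq 6$, since $\sigma(R)$ is even and there are no bigons. All remaining regions have $\chi(R)\leq 0$. So each region other than a square contributes at least $\sigma(R)/12$. \eop

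Now let $(v_i)_0^n$ be a multigeodesic, with realisations $c_i$ in minimal position. Then $c_i\cap c_{i+1}=\emptyset$, and the discussion above applies to $\Gamma_{i,j}=c_i\cup c_j$ whenever $j-i\geq 2$. If $j-i\geq 3$, no curve is disjoint from both $c_i$ and $c_j$, so by Lemma 5 every region of $\Gamma_{i,j}$ is a polygon.

\result{Lemma 7}{A multigeodesic is tight at $v_j$ if and only if each curve of $v_j$ is represented by a circuit of $\Gamma_{j-1,j+1}$.}

\pf A loop $f$ of $c_j$ lies in a region $R$ of $\Gamma_{j-1,j+1}$. If $f$ is not parallel to a circuit, then (C) and (A) give a simple loop $h$ in $R$ which crosses $f$ and forms no bigon with it in $R$. By $(*)$ they form no bigon in $S$ either. So $h$ represents a curve having positive intersection number with $v_j$ and zero with $v_{j-1}$ and $v_{j+1}$, and tightness fails.

Conversely, a curve having zero intersection number with $v_{j-1}$ and $v_{j+1}$ can by (B) be realised off $\Gamma_{j-1,j+1}$, and hence off all the pushed-in circuits. \eop

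\sect{4}{Proof of Lemma 1} Let $(v_i)_0^n$ be a multigeodesic and $z$ a multicurve. Choose realisations $c_0,\ldots,c_n$ of the $v_i$ and $c$ of $z$, all in minimal position. The \textit{length} of an edge $e$ of $\Gamma_{i,j}$, or of a side which is a copy of $e$, is the number $|e\cap c|$. Put $L=\max\{\iota(v_0,z),\iota(v_n,z)\}$. The following is the main step, and it does not assume tightness.

\result{Lemma 8}{For $j-i\geq 2$, every edge of $\Gamma_{i,j}$ has length at most $K^{n-(j-i)}L$.}

\pf We use descending induction on $j-i$. An edge contained in $c_0$ or $c_n$ has length at most $L$, and in particular the case $j-i=n$ holds. Any other edge $e$ lies in $c_j$ with $j<n$, or in $c_i$ with $i>0$. We treat the first case. The second is the same, with $\Gamma_{i-1,j}$ in place of $\Gamma_{i,j+1}$.

The edge $e$ misses $c_{j+1}$ and meets $c_i$ only at its ends. It is therefore a properly embedded arc in a region $R$ of $\Gamma_{i,j+1}$. (If its ends coincide in $S$, cutting along $c_i$ separates them.) Since $j+1-i\geq 3$, the region $R$ is a polygon, so $e$ cuts off an unpunctured disc $D$ from $R$.

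At each point of $e\cap c$, an arc of $c$ enters $D$. This arc cannot leave $D$ through $e$, as $c$ and $c_j$ form no bigon, so it leaves through $\partial R$. Distinct arcs leave at distinct points of $\partial R$. Hence the length of $e$ is at most the sum of the lengths of the sides of $R$. By Lemma 6 there are at most $K$ sides, and by induction each has length at most $K^{n-(j+1-i)}L$. \eop

\pf (of Proposition 4). By Lemma 7, the curves of $v_j$ are represented by circuits of $\Gamma_{j-1,j+1}$. These circuits are distinct, and none bounds a square. So they have at most $K$ sides in total by Lemma 6, each of length at most $K^{n-2}L$ by Lemma 8. Pushing them slightly into their regions gives a realisation of $v_j$ which crosses $c$ at most $K^{n-1}L$ times. \eop

\pf (of Lemma 1). Let $s=\iota(v_0,v_n)$. Proposition 4 with $j=1$ and $z=v_n$ gives $\iota(v_1,v_n)\leq K^{n-1}s$, and $n-1\leq s$ by (D). \eop

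Like the function in [Sha], our $F$ depends on the surface, but this dependence can be removed. If $n=2$ then $\iota(v_1,v_n)=0$. If $n\geq 3$, the regions of $\Gamma_{0,n}$ are polygons, so $\chi(S)=\sum\chi(R)-s\geq -s$ and $K\leq 12s$. Thus Lemma 1 also holds with $F(s)=(12s)^{s+1}$, for all surfaces at once.

\result{Corollary 9}{Let $(v_i)_0^n$ be a tight multigeodesic with $n\geq 2$, and let $s=\iota(v_0,v_n)$. Then $\iota(v_p,v_q)\leq K^{2n-2}s$ for all $p$ and $q$.}

\pf The inequality of Proposition 4 holds for every $j$, trivially so for $j=0$ and $j=n$. With $z=v_0$ and $z=v_n$ it bounds $\iota(v_q,v_0)$ and $\iota(v_q,v_n)$ by $K^{n-1}s$. Now apply it with $j=p$ and $z=v_q$. \eop

The Lickorish--Hempel inequality $n\leq 2\log_2 s+2$ (see [Hem, Lemma 2.1] and [Wat1, Lemma 1.1]) turns this into $\iota(v_p,v_q)\leq K^2s^{1+4\log_2K}$, a polynomial bound as in [Wat2].

\sect{5}{The proofs of Theorem 2 and Theorem 3} We take curves to be given as combinatorial loops on a triangulated surface. Bigons can be found and removed, and the pieces obtained by cutting along loops can be recognised from their Euler characteristics, boundaries and punctures. So we can put realisations in minimal position, compute intersection numbers, and decide whether a simple loop represents a curve. We can also decide whether two loops represent the same curve, since in minimal position they must then cobound an annulus. By Lemma 7, we can therefore decide whether a given multigeodesic is tight.

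Realise $\alpha$ and $\beta$ by loops $a$ and $b$ in minimal position, and let $s=\iota(\alpha,\beta)$. If $s=0$, the distance is $0$ or $1$ according to whether $\alpha=\beta$, and there is just one multigeodesic. If $s>0$ and some region of $a\cup b$ is not a polygon, the distance is $2$ by Lemma 5. By Lemma 7, the middle terms of the tight multigeodesics are then exactly the non-empty sets of curves represented by circuits of $a\cup b$. This settles both theorems in these cases, and we now assume that $s>0$ and that every region is a polygon.

Let $Y$ be the set of curves $\gamma$ with $\iota(\gamma,\alpha)\leq F(s)$ and $\iota(\gamma,\beta)\leq F(s)$. It contains $\alpha$ and $\beta$. By (B), each curve of $Y$ has a representative which avoids the vertices of $a\cup b$ and crosses its edges at most $2F(s)$ times, and necessarily at least once. Such a loop is determined up to isotopy by the number of its points on each edge, the way its arcs pair these points in each polygon, and the piece of each punctured polygon in which the puncture lies. There are finitely many choices, so $Y$ is finite and we can list it. We can thus construct the subgraph $H$ of $\G$ spanned by $Y$. By Proposition 4 and (D),
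$$\mbox{if a multigeodesic from $\alpha$ to $\beta$ is tight at $v_j$, then $v_j\subseteq Y$.}\eqno(**)$$

\pf (of Theorem 3). We show that $H$ contains a geodesic of $\G$ from $\alpha$ to $\beta$. Start with any geodesic $\gamma_0,\ldots,\gamma_n$ between them. For $j=1,\ldots,n-1$ in turn, replace $\gamma_j$ by a curve represented by a circuit of the graph formed by its two current neighbours. Lemma 5 supplies such a curve, because the region containing $\gamma_j$ is not a polygon. The new sequence is again a geodesic, and it is tight at the new $\gamma_j$ by Lemma 7. So this curve lies in $Y$ by $(**)$. The next step may destroy tightness at $\gamma_j$, but it does not move $\gamma_j$, and at the end every vertex lies in $Y$. Hence $d(\alpha,\beta)$ is the distance from $\alpha$ to $\beta$ in the finite graph $H$, which we find by breadth-first search. \eop

\pf (of Theorem 2). Compute $n=d(\alpha,\beta)$. List the finitely many sequences of multicurves $\{\alpha\}=v_0,v_1,\ldots,v_n=\{\beta\}$, all contained in $Y$, whose consecutive terms have zero intersection number. Each is a multigeodesic by the triangle inequality, and by $(**)$ every tight multigeodesic from $\alpha$ to $\beta$ is on the list. Return those which pass the test of Lemma 7 at every $v_j$ with $0<j<n$. \eop

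\bigskip
\textbf{References.}

[BMM] J. Birman, D. Margalit, W. Menasco, \textit{Efficient geodesics and an effective algorithm for distance in the complex of curves} : Mathematische Annalen \textbf{366} (2016) 1253--1279.

[Bow1] B. H. Bowditch, \textit{Intersection numbers and the hyperbolicity of the curve complex} : Journal f\"ur die reine und angewandte Mathematik \textbf{598} (2006) 105--129.

[Bow2] B. H. Bowditch, \textit{Tight geodesics in the curve complex} : Inventiones Mathematicae \textbf{171} (2008) 281--300.

[BW] M. C. Bell, R. C. H. Webb, \textit{Polynomial-time algorithms for the curve graph} : arXiv:1609.09392 (2016).

[FM] B. Farb, D. Margalit, \textit{A primer on mapping class groups} : Princeton University Press (2012).

[Harv] W. J. Harvey, \textit{Boundary structure of the modular group} : in ``Riemann surfaces and related topics'', Annals of Mathematics Studies \textbf{97} (1981) 245--251.

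[Hem] J. Hempel, \textit{3-manifolds as viewed from the curve complex} : Topology \textbf{40} (2001) 631--657.

[Lea] J. Leasure, \textit{Geodesics in the complex of curves of a surface} : PhD thesis, University of Texas at Austin (2002).

[MaMi2] H. A. Masur, Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure} : Geometric and Functional Analysis \textbf{10} (2000) 902--974.

[Sha] K. J. Shackleton, \textit{Tightness and computing distances in the curve complex} : arXiv:math/0412078 (2004); journal version in Geometriae Dedicata \textbf{160} (2012) 243--259.

[Wat1] Y. Watanabe, \textit{Intersection numbers in the curve complex via subsurface projections} : arXiv:1407.3321 (2014).

[Wat2] Y. Watanabe, \textit{Intersection numbers in the curve graph with a uniform constant} : arXiv:1502.06367 (2015).

[Web] R. C. H. Webb, \textit{Combinatorics of tight geodesics and stable lengths} : Transactions of the American Mathematical Society \textbf{367} (2015) 7323--7342.

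\end{document}
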